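# Many-photon scattering from subwavelength arrays of quantum emitters in terms of the two-photon scattering matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear optics of subwavelength emitter arrays has been solved explicitly for two photons. We show that this solution also determines the full quantum state for photon numbers $n$ that grow with the number $M$ of illuminated emitters. The $n$-photon wave function is approximated by a sum of products of one- and two-photon amplitudes, and we prove that the error in norm is at most $M^{o(1)}n^{3/2}/M$. The proof retains the long-range dipole coupling, makes no paraxial approximation, and allows for dark modes. The resulting range, $n$ up to $M^{2/3}$, is optimal for this wave function. For $M^{1/2}\ll n\ll M^{2/3}$ the state becomes orthogonal to the prediction of linear optics and contains a diverging, Poisson-distributed number of scattered pairs.

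---

A single layer of regularly spaced atoms can reflect light almost without loss [1–3]. Since each atom absorbs at most one photon, such a mirror is also nonlinear. Pedersen, Bruun, and Pohl [4] described this nonlinearity by a $\mathcal T$-matrix for two hardcore excitations and obtained the outgoing two-photon wave function. A pulse that illuminates many emitters, however, can contain far more than two photons while every emitter remains weakly excited.

Later work has extended the few-photon theory. Wang *et al.* [5] reduced the $n$-excitation $S$-matrix to an atomic $T$-matrix and solved the case $n=2$. For larger $n$, their reduction leads to a hierarchy of coupled integral equations. Xiao and Yang [6] studied two-photon scattering from finite arrays near the diffraction threshold. Three-photon amplitudes are known for Rydberg ensembles in a cavity [7] and for atoms coupled to a waveguide [8], where the two-photon amplitude has also been linked to weak squeezing [9]. Many-photon states of arrays have been treated by Holstein–Primakoff expansions [10] and dynamical mean-field theory [11]. To our knowledge, none of these approaches gives the state of the light with a controlled error as the photon number grows.

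In this paper, we prove such an error bound for the state obtained by exponentiating the one- and two-photon amplitudes, and we determine where that state ceases to be accurate. The strategy is borrowed from norm approximations for Bose gases [12,13]. The hardcore constraint is handled with the Dyson–Maleev representation [14]. The main additional step is an estimate that overcomes the $1/r$ range of the dipole coupling.

## I. The System

We consider $N$ two-level emitters in the plane $z=0$, with lowering operators $\hat\sigma_j$, circular in-plane dipoles, transition wavenumber $k=2\pi/\lambda$, and amplitude decay rate $\gamma$. We set $\hbar=1$ and work in the frame of the carrier frequency $\omega=\omega_e+\Delta$. In the standard Markov description [4,15], a single excitation evolves with the matrix

$$
h_{jj}=-\Delta-i\gamma,\qquad h_{ij}=-\frac{3\gamma}{4}e^{i\rho}\Big(\frac1\rho-\frac{i}{\rho^2}+\frac1{\rho^3}\Big),\quad \rho=k|\mathbf r_i-\mathbf r_j|. \tag{1}
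$$

The decay matrix $\Gamma=i(h-h^\dagger)/2$ is positive semidefinite. The light is decomposed into channels $\nu$, which couple to $\hat L_\nu=\sum_j\ell_{\nu j}\hat\sigma_j$ with $\ell^\dagger\ell=2\Gamma$.

A coherent pulse with continuous amplitudes $\beta_\nu(t)$ arrives during $0\le t\le\tau$ and produces the drive $\Omega=-i\ell^\dagger\beta$. By time $t$ it has delivered $\bar n_t=\int_0^t\|\beta\|^2$ photons on average, and we write $\bar n=\bar n_\tau$. The joint state of the emitters and of all light that has passed them obeys [16]

$$
d\Psi=\Big[-i\Big(\sum_{ij}h_{ij}\hat\sigma_i^\dagger\hat\sigma_j+\sum_j\Omega_j\hat\sigma_j^\dagger\Big)dt-\tfrac12\|\beta\|^2dt+\sum_\nu(\beta_\nu+\hat L_\nu)\,d\hat B_\nu^\dagger\Big]\Psi, \tag{2}
$$

with $\Psi_0=|0\rangle$ and $d\hat B_\nu d\hat B^\dagger_{\nu'}=\delta_{\nu\nu'}dt$. This evolution conserves the norm, and tracing out the light gives the usual master equation.

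The strength of the coupling enters our estimates mainly through

$$
\mu=\max_i\Big(\sum_j|h_{ij}|^2\Big)^{1/2}. \tag{3}
$$

For a planar array with a fixed minimal spacing, the $m$-th nearest emitter lies at a distance of order $\sqrt m$ or more. Hence $\mu=O(\sqrt{\ln N})$.

## II. Single-photon dynamics

A single quantum has a coordinate $x$, which is either a site $j$ or a channel and emission time $(\nu,t')$. In linear optics its amplitude is

$$
\phi_t=\big(\alpha(t),\ \beta(t')+\ell\alpha(t')\big)_{t'\le t},\qquad i\dot\alpha=h\alpha+\Omega,\quad\alpha(0)=0. \tag{4}
$$

Let $U(t)=e^{-iht}$. An excitation placed in the array at time $s$ with amplitudes $v$ evolves into

$$
V(t,s)v=\big(U(t-s)v,\ \theta(t'-s)\,\ell U(t'-s)v\big)_{t'\le t}.
$$

Using $\ell^\dagger\ell=i(h-h^\dagger)$ and $\ell^\dagger\beta=i\Omega$, differentiation with respect to $t$ gives

$$
V(t,s)^\dagger V(t,s')=U(s-s')\ \ (s\ge s'),\qquad V(t,s)^\dagger\phi_t=\alpha(s),\qquad\|\phi_t\|^2=\bar n_t. \tag{5}
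$$

In particular, $V$ is an isometry.

## III. Photon-photon interactions

As in Ref. [4], we regard the excitations as bosons $\hat a_j$ that cannot share a site. For two quanta, this constraint acts as a local source $u_j(t)$, which generates the connected amplitude

$$
K_t=-i\int_0^t ds\,V(t,s)\,\mathrm{diag}\,u(s)\,V(t,s)^T. \tag{6}
$$

Let $\chi$ denote the block of $K$ with both quanta on sites. It satisfies $i\dot\chi=h\chi+\chi h^T+\mathrm{diag}\,u$. The source is fixed by the absence of double occupation,

$$
\chi_{jj}=-\alpha_j^2,\qquad\text{that is,}\qquad u_j=-2i\alpha_j\dot\alpha_j-2(h\chi)_{jj}. \tag{7}
$$

These are linear equations for $\chi$ and have a unique solution. A Laplace transform in time turns them into

$$
u=\mathcal T\alpha^2,\qquad\mathcal T=-\Pi^{-1},\qquad\Pi_{ij}(E)=-i\int_0^\infty dt\,e^{iEt}U_{ij}(t)^2. \tag{8}
$$

On a periodic lattice this is the matrix $\mathcal T(\mathbf K_\perp,2\omega+E)$ of Ref. [4].

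Equations (5)–(7) also give the two-photon optical theorem,

$$
\mathcal P\equiv\tfrac12\|K_t\|_{\rm HS}^2=-\mathrm{Im}\int_0^tds\sum_j\bar\alpha_j^2u_j=-\mathrm{Re}\,\phi^\dagger K\bar\phi, \tag{9}
$$

where HS denotes the Hilbert–Schmidt norm and a bar on an amplitude denotes complex conjugation.

## IV. Many-photon dynamics

Let $\hat c^\dagger(x)$ create a boson at $x$, with $\hat c_j=\hat a_j$ on the sites. We identify the emitter states with the subspace that has no multiple occupation, and define

$$
\Phi_t=e^{-\bar n_t/2}\exp\Big(\phi_t\cdot\hat c^\dagger+\tfrac12\,\hat c^\dagger\cdot K_t\hat c^\dagger\Big)|0\rangle,\qquad\hat\Phi_t=\Phi_t/\|\Phi_t\|. \tag{10}
$$

The dot product involves no conjugation. The state $\Phi_t$ agrees exactly with $\Psi_t$ in the sectors with up to two quanta.

To state the error for all photon numbers, choose $\epsilon\le1/2$ and $M>0$ such that, for $p=2,\infty$ and all $t\le\tau$,

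$$
\|\alpha\|_p\le\epsilon M^{1/p},\qquad\|\dot\alpha\|_p\le\mu\epsilon M^{1/p},\qquad\int_0^\tau\|u\|_p\,dt\le\epsilon^2M^{1/p}. \tag{11}
$$

Here $\|\cdot\|_p$ is the $\ell^p$ norm over sites. Thus $\epsilon$ bounds the excitation amplitude and $M$ counts the illuminated emitters.

**Error bound.** *There is a numerical constant $C$ such that, for every array and every pulse satisfying Eq. (11), and all $t\le\tau$,*

$$
\boxed{\ \|\Psi_t-\Phi_t\|\le C\Lambda\delta,\qquad\delta=\sqrt M\,\epsilon^3,\qquad\Lambda=1+\tau\big(\mu+\epsilon^2\|h\|\big),\ } \tag{12}
$$

*whenever $C\Lambda\delta\le1$.*

The proof is given in Appendices A and B. Normalizing $\Phi_t$ at most doubles the error. The small parameter $\delta^2=M\epsilon^6$ measures the probability of a three-body collision. Neither the number of excitations, of order $M\epsilon^2$, nor the number of two-body collisions, of order $M\epsilon^4$, has to be small.

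The last condition in Eq. (11) can be deduced from the linear response. If the first two hold with some $\epsilon_0$, then all three hold with $\epsilon=e^{\mu\tau}\epsilon_0$ (Appendix D). For a periodic array under uniform drive, $\epsilon=\sqrt2(1+\mu\tau)\epsilon_0$ suffices. In that case $\|h\|$ may also be replaced by $|h_{\mathbf 0}|$, where $h_{\mathbf 0}$ is the eigenvalue at zero momentum.

We apply the bound to a square lattice with spacing $a<\lambda$. The spacing, detuning, pulse shape, and $\tau$ are held fixed while the system grows. We consider two geometries at normal incidence:

* **(i)** A Gaussian beam of waist $w$ hits a finite array. The array contains all sites within $w^{1+c}$ of the beam axis, for some fixed $c>0$, and has diameter at most $w^{4/3}$. Here $M=w^2/a^2$.
* **(ii)** A plane wave hits an array with periodic boundary conditions, whose size is not tuned to a grazing resonance. Here $M=N$.

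Appendix E shows that in both cases, for $\bar n\le M^{2/3-\eta}$ with any fixed $\eta>0$,

$$
\|\Psi_t-\Phi_t\|\le M^{o(1)}\,\frac{\bar n^{3/2}}{M}. \tag{13}
$$

This includes lattices with $a<\lambda/\sqrt2$, where part of the state remains in dark modes. For $\lambda/\sqrt2<a<\lambda$, all modes decay at least at the normal-incidence rate $\tilde\Gamma_0=3\lambda^2\gamma/4\pi a^2$. In geometry (ii), Eq. (13) then remains valid until the array has emptied, and so describes the complete outgoing light.

The result carries over to a definite photon number. Let $n$ photons arrive from one side in the mode $\beta/\|\beta\|_{L^2}$. Let $\phi_1=\phi/\sqrt{\bar n}$ and $K_1=K/\bar n$ be the amplitudes for a normalized input. The wave function at time $\tau$ is then

$$
\psi^{(n)}(x_1,\dots,x_n)\simeq\sum_{\pi}\ \prod_{\{l\}\in\pi}\phi_1(x_l)\prod_{\{l,m\}\in\pi}K_1(x_l,x_m), \tag{14}
$$

where $\pi$ runs over the partitions of $\{1,\dots,n\}$ into singles and pairs. This sum is known as a loop hafnian [17]. Its error in norm obeys Eqs. (12) and (13) with $\bar n=n$, up to a numerical factor (Appendix B).

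The exponent $2/3$ cannot be improved for this approximation. Assuming only Eq. (11), with no restriction on $\delta$, Appendix C shows that

$$
|\langle\Psi_t|\hat\Phi_t\rangle|\le\frac{C\delta}{\sum_j|\alpha_j(t)|^6-8\epsilon^4\delta^2},\qquad\|\Phi_t\|^2\ge\exp\Big(\frac{\mathcal P^2}{3\bar n}\Big), \tag{15}
$$

where the first inequality requires a positive denominator.

Take $\bar n=M^\xi$ in either geometry, at a time when the zero-momentum mode is excited. Then $\sum_j|\alpha_j|^6$ and $\delta^2$ are both $M^{3\xi-2+o(1)}$. The fidelity between $\Psi_t$ and $\hat\Phi_t$ therefore **tends to one for $\xi<2/3$ and to zero for $2/3<\xi<1$**. Moreover, $\mathcal P=M^{2\xi-1+o(1)}$, and in geometry (ii) with $a>\lambda/\sqrt2$ this persists after the pulse. The second inequality then shows that, beyond the same threshold, the outgoing amplitudes of Eq. (10) violate unitarity by a diverging factor.

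## V. Statistics of the scattered light

The state $\hat\Phi$ is a displaced version of the squeezed vacuum $\propto\exp(\frac12\hat c^\dagger\cdot K\hat c^\dagger)|0\rangle$. Its displacement differs from $\phi$ by at most $4\delta/3$ (Appendix A). Subtracting the linear field $\phi$ therefore leaves this squeezed vacuum, up to a global phase and an error $O(\Lambda\delta)$.

In terms of the singular values $\lambda_l$ of $K$, its number of pairs has the generating function

$$
\prod_l\Big(\frac{1-\lambda_l^2}{1-z\lambda_l^2}\Big)^{1/2}=\exp\Big[\sum_{m\ge1}\frac{z^m-1}{2m}\sum_l\lambda_l^{2m}\Big]. \tag{16}
$$

The term $m=1$ describes a Poisson distribution with mean $\mathcal P$. The terms $m\ge2$ describe independent Poisson events whose total mean is at most $\sum_l\lambda_l^4\le\epsilon^2\delta^2$. Up to an error $O(\Lambda\delta)$ in total variation, the scattered quanta thus form a Poisson number of pairs.

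The fidelity with the coherent state of linear optics is consequently $e^{-\mathcal P}+O(\Lambda\delta)$, and linear optics fails at $\bar n\sim M^{1/2}$. For $1/2<\xi<2/3$, the number of scattered quanta diverges, yet it is even with a probability that tends to one.

For the complete output in geometry (ii) with $a>\lambda/\sqrt2$, Eqs. (8) and (9) give

$$
\mathcal P=-N\int\frac{dE}{2\pi}\,\Big|\int dt\,e^{iEt}\alpha(t)^2\Big|^2\,\mathrm{Im}\,\mathcal T(\mathbf 0,2\omega+E). \tag{17}
$$

Each scattered photon leaves on either side with probability $1/2$. The counts on one side therefore approach the distribution with generating function $\exp\{\mathcal P[(1+z)^2/4-1]\}$, whose Fano factor is $3/2$.

## VI. Conclusion

We have shown that the two-photon $\mathcal T$-matrix of an emitter array determines its $n$-photon scattering state for $n$ up to $M^{2/3-\eta}$, and that this exponent is optimal for the resulting wave function. The general bound, Eq. (12), requires no translation symmetry and also applies to disordered arrays.

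The result has three limitations. First, it is asymptotic, and we have not evaluated the constant $C$. Second, the bound grows with $\tau$ and does not cover a fixed intensity per emitter, so it makes no statement about the steady states studied in Ref. [11]. Third, Eq. (15) does not exclude that a different Gaussian state describes the light alone beyond the threshold. Including connected three-photon amplitudes is the natural next step toward larger photon numbers.

## Appendix A: The Gaussian state

In Appendices A–C, $\lesssim$ denotes an inequality up to a numerical constant. Since $V$ is an isometry, Eqs. (6) and (11) give

$$
\|K\|\le\epsilon^2\le\tfrac14,\qquad\|K\|_{\rm HS}\le\epsilon^2\sqrt M.
$$

Let $e_j$ be the unit vector on site $j$. The column norms $k_j=\|Ke_j\|$ then satisfy $\|k\|_p\le\epsilon^2M^{1/p}$ for $p=2,\infty$. By Eq. (5), $K\bar\phi=-i\int ds\,V(t,s)[u\bar\alpha](s)$, where the product is taken site by site. Hence $\|K\bar\phi\|\le\delta$.

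In the Bargmann representation, $\hat c^\dagger$ multiplies by a complex field $Z$. For a polynomial $F$,

$$
\|F(\hat c^\dagger)\hat\Phi\|^2=\mathbb E|F(Z)|^2,\qquad\langle\hat\Phi|F(\hat c^\dagger)\hat\Phi\rangle=\mathbb EF(Z),
$$

where $\mathbb E$ is the Gaussian average with weight $\exp(-\|Z\|^2+2\mathrm{Re}\,\phi\cdot Z+\mathrm{Re}\,Z\cdot KZ)$. All estimates below are independent of the number of modes. They extend to the continuum because $K$ is Hilbert–Schmidt.

The mean is $\mathbb E\bar Z=\phi+\kappa$, which is also the displacement of $\hat\Phi$. Here

$$
\kappa=K\bar\phi+K\bar\kappa,\qquad\text{so that}\qquad\|\kappa\|\le4\delta/3. \tag{A1}
$$

Write $\langle fg\rangle=\mathbb E(fg)-\mathbb Ef\,\mathbb Eg$. Gaussian integration by parts gives

$$
\langle\bar ZZ^T\rangle=(1-K\bar K)^{-1},\qquad\langle ZZ^T\rangle=(1-\bar KK)^{-1}\bar K. \tag{A2}
$$

We use the Gaussian Poincaré inequality [18]. It states that a density $e^{-W}$ with $\mathrm{Hess}\,W\ge b>0$ satisfies $\mathrm{Var}f\le b^{-1}\mathbb E|\nabla f|^2$. Here $b=2(1-\|K\|)$, so a holomorphic polynomial obeys

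$$
\mathrm{Var}F\le\tfrac43\,\mathbb E\|\partial F\|^2. \tag{A3}
$$

Introduce the site variables

$$
\begin{aligned}
X_j&=(KZ)_j,& Y_j&=\bar\Omega_j+\sum_i\bar h_{ji}Z_i,\\
A_j&=X_j(2\alpha_j+X_j),& W_j&=Z_jA_j,\qquad B_j=2Z_j(\alpha_j+X_j).
\end{aligned}
$$

We have $\hat a_j\Phi=(\alpha_j+X_j)\Phi$. The hardcore condition (7) cancels the constant term in the second derivative:

$$
\hat a_j^2\Phi=\big[(\alpha_j+X_j)^2+\chi_{jj}\big]\Phi=A_j\Phi. \tag{A4}
$$

The means of $Z_j$, $X_j$, and $Y_j$ are $\bar\alpha_j+\bar\kappa_j$, $\kappa_j$, and $\overline{(i\dot\alpha+h\kappa)_j}$. Their standard deviations are $\lesssim1$, $k_j$, and $\mu$, respectively. Equation (A2) also gives

$$
|\langle Z_jX_j\rangle|,\ |\langle X_jX_j\rangle|\lesssim k_j^2,\qquad|\langle Y_jZ_j\rangle|\lesssim\mu k_j,\qquad|\langle Y_jX_j\rangle|\lesssim\mu\epsilon^2k_j. \tag{A5}
$$

Set $s_j=\epsilon^2(|\alpha_j|+k_j)+|\kappa_j|$, so that $\|s\|_2\lesssim\delta$. At every site with $|\kappa_j|\le4/3$, Hölder's inequality and the Gaussian moment formulas yield

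$$
(\mathbb E|A_j|^4)^{1/4}+\epsilon^2(\mathbb E|B_j|^4)^{1/4}\lesssim s_j. \tag{A6}
$$

## Appendix B: The error bound

We may take $C\ge1$, so that $\delta\le1$ and Eq. (A6) holds at all sites. Put $\mu'=\mu+\epsilon^2\|h\|$.

**Equation for the error.** Let $P$ project onto states with no multiple occupation. Acting on number states, one verifies the Dyson–Maleev relations [14]

$$
P\hat a_j^\dagger=\hat\sigma_j^\dagger P,\qquad P\hat a_j=\hat\sigma_jP+P\hat a_j^\dagger\hat a_j^2. \tag{B1}
$$

Differentiating Eq. (10) shows that $\Phi$ obeys Eq. (2) with $\hat\sigma\to\hat a$ and the additional term $-\frac i2\sum_ju_j\hat a_j^{\dagger2}\Phi\,dt$. The projector $P$ annihilates this term.

Define $R_j=P\hat a_j^\dagger\hat a_j^2\Phi=PW_j\Phi$. The difference $D=P\Phi-\Psi$ then obeys Eq. (2) with the inhomogeneity

$$
-i\sum_{ij}h_{ij}\hat\sigma_i^\dagger R_j\,dt+\sum_\nu r_\nu\,d\hat B_\nu^\dagger,\qquad r_\nu=\sum_j\ell_{\nu j}R_j.
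$$

Because Eq. (2) conserves the norm, the Itô rule gives

$$
\frac{d}{dt}\|D\|^2=2\,\mathrm{Re}\langle D|r\rangle+\sum_\nu\|r_\nu\|^2, \tag{B2}
$$

$$
r=-i\sum_{ij}h_{ij}\hat\sigma_i^\dagger R_j+\sum_\nu(\bar\beta_\nu+\hat L_\nu^\dagger)r_\nu=-iPF\Phi,\qquad F=\sum_jY_jW_j.
$$

The last step uses $h+2i\Gamma=h^\dagger$ and $(\beta^\dagger\ell)_j=-i\bar\Omega_j$. As $\|P\|\le1$, it remains to estimate Gaussian averages.

**Fluctuations and mean of $W$.** The gradient of $W_j$ is $\partial W_j=A_je_j+B_jKe_j$. For any constants $v_j$, Eqs. (A3) and (A6) therefore give

$$
\mathrm{Var}\sum_jv_jW_j\lesssim\sum_j|v_j|^2s_j^2. \tag{B3}
$$

This is the step that controls the long-range coupling, since it involves only the squared moduli of the coefficients.

By Wick's theorem and Eq. (A5),

$$
\begin{aligned}
|\mathbb EA_j|&\lesssim|\kappa_j|(|\alpha_j|+|\kappa_j|)+k_j^2,\\
|\mathbb EB_j|&\lesssim|\alpha_j|^2+|\kappa_j|^2+k_j^2,
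\end{aligned} \tag{B4}
$$

and $\varpi_j\equiv\mathbb EW_j=\mathbb EZ_j\,\mathbb EA_j+2(\alpha_j+\kappa_j)\langle Z_jX_j\rangle$. It follows that $|\varpi_j|\lesssim\epsilon^2s_j+|\kappa_j|^2$. We can thus split $\varpi=\varpi'+\varpi''$ with $\|\varpi'\|_2\lesssim\epsilon^2\delta$ and $\|\varpi''\|_1\lesssim\delta^2$.

Using $\|h^\dagger\varpi''\|\le\mu\|\varpi''\|_1$, $\|\Gamma\|\le\|h\|$, and $|\Gamma_{ij}|\le\mu$, we obtain

$$
\|h^\dagger\varpi\|\lesssim\mu'\delta,\qquad\varpi^\dagger\Gamma\varpi\lesssim\mu'\delta^2. \tag{B5}
$$

This is the only use of $\|h\|$. For a periodic array under uniform drive, $\varpi'$ can be taken uniform, and $|h_{\mathbf 0}|$ suffices.

**Emission term.** Applying Eq. (B3) to each channel gives

$$
\sum_\nu\frac{\|r_\nu\|^2}{\|\Phi\|^2}\lesssim\varpi^\dagger\Gamma\varpi+\sum_j\Gamma_{jj}s_j^2\lesssim\mu'\delta^2. \tag{B6}
$$

**Drift term.** The gradient of $F$ is $\partial F=h^\dagger W+YA+K(YB)$, with products taken site by site. Applying Eq. (B3) to each component of $h^\dagger W$ gives

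$$
\mathbb E\|h^\dagger W\|^2\lesssim\|h^\dagger\varpi\|^2+\mu^2\|s\|_2^2\lesssim\mu'^2\delta^2.
$$

Since $|\mathbb EY_j|\le\mu\epsilon+\mu\|\kappa\|\lesssim\mu$, we have $\mathbb E|Y_j|^4\lesssim\mu^4$. By Eq. (A6), the other two parts of $\partial F$ have mean square $\lesssim\mu^2\delta^2$. Hence $\mathrm{Var}F\lesssim\mu'^2\delta^2$.

Wick's theorem gives the mean as

$$
\mathbb EF=(i\dot\alpha)^\dagger\varpi+\kappa^\dagger h^\dagger\varpi+\sum_j\langle Y_jZ_j\rangle\,\mathbb EA_j+\sum_j\langle Y_jX_j\rangle\,\mathbb EB_j.
$$

By Eqs. (11), (A5), (B4), and (B5), the four terms are bounded, in order and up to constants, by

$$
\mu\epsilon\sqrt M\,\epsilon^2\delta+\mu\epsilon\delta^2,\qquad\mu'\delta^2,
$$

$$
\mu\big(\epsilon\|k\|_2\delta+\epsilon^2\delta^2+\epsilon^2\|k\|_2^2\big),\qquad\mu\epsilon^4\big(\epsilon^2M+\delta^2+\epsilon^4M\big).
$$

Each is $\lesssim\mu'\delta^2$. Therefore

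$$
\|r\|\lesssim\mu'\delta\,\|\Phi\|. \tag{B7}
$$

**Integration in time.** Let $S=\sup_{t\le\tau}\|\Phi_t\|$, which is finite because $\|K\|\le1/4$, and let $d=\sup_{t\le\tau}\|D_t\|$. Equations (B2), (B6), and (B7) give

$$
d^2\lesssim\mu'\tau\,\delta S\,d+\mu'\tau\,\delta^2S^2,
$$

so $d\lesssim\Lambda\delta S$. In addition, $1-P\le\frac12\sum_j\hat a_j^{\dagger2}\hat a_j^2$, and Eqs. (A4) and (A6) yield $\|(1-P)\Phi\|\lesssim\delta S$.

Thus $\|\Psi_t-\Phi_t\|\le C'\Lambda\delta S$ for a numerical constant $C'$. Since $\|\Psi_t\|=1$, this implies $S\le1+C'\Lambda\delta S$, and so $S\le2$ when $C'\Lambda\delta\le1/2$. Equation (12) follows with $C=\max(1,2C')$.

**Definite photon number.** A mode incident from one side is an equal superposition of an even and an odd mode under $z\to-z$. The odd mode does not couple to the array. Hence $\Psi_\tau-\Phi_\tau$ contains, as a tensor factor, a coherent state with $\bar n/2$ photons on average.

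Choose $\bar n=n$. By Stirling's formula, every number state has probability $\lesssim n^{-1/2}$ in this factor. The $n$-quantum component of $\Psi_\tau-\Phi_\tau$ therefore has squared norm $\lesssim n^{-1/2}\|\Psi_\tau-\Phi_\tau\|^2$.

The dynamics conserves the number of quanta. Expanding Eq. (10), the same component equals $(e^{-n}n^n/n!)^{1/2}$ times the difference of the two sides of Eq. (14). Since $e^{-n}n^n/n!\gtrsim n^{-1/2}$, that difference has norm $\lesssim\Lambda\delta$.

## Appendix C: Breakdown above the threshold

Let $G$ be the set of sites with $|\kappa_j|\le|\alpha_j|/2$. By Eq. (A1), the remaining sites contribute at most $4\epsilon^4\|\kappa\|^2\le8\epsilon^4\delta^2$ to $\sum_j|\alpha_j|^6$.

The operator $\hat Q=\sum_{j\in G}\hat a_j^{\dagger2}\hat a_j^2$ annihilates $\Psi$. It acts on $\hat\Phi$ as the polynomial $Q=\sum_{j\in G}Z_j^2A_j$. With $q=\mathbb EQ$, we therefore have

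$$
q\,|\langle\Psi|\hat\Phi\rangle|=|\langle\Psi|(\hat Q-q)\hat\Phi\rangle|\le(\mathrm{Var}\,Q)^{1/2}.
$$

The gradient is $\partial Q=\sum_{j\in G}Z_j(2A_je_j+B_jKe_j)$, and Eq. (A6) holds on $G$. Equation (A3) thus gives $\mathrm{Var}\,Q\lesssim\delta^2$.

To bound $q=\sum_{j\in G}\mathbb E|A_j|^2$ from below, consider the part $2(\alpha_j+\kappa_j)(X_j-\kappa_j)$ of $A_j$. It is odd in the centered field and hence orthogonal to the rest. Equation (A2) gives $\mathrm{Var}X_j\ge k_j^2$, and $k_j\ge|\chi_{jj}|=|\alpha_j|^2$. So $\mathbb E|A_j|^2\ge|\alpha_j|^6$ on $G$, which proves the first inequality in Eq. (15).

For the second, the Gaussian integral gives

$$
\ln\|\Phi\|^2=-\tfrac12\ln\det(1-K^\dagger K)+\mathrm{Re}\,\phi^\dagger\kappa.
$$

The first term is at least $\mathcal P$. By Eq. (A1) and $K^T=K$, we have $\phi^\dagger\kappa=\phi^\dagger K\bar\phi+\kappa^\dagger(\kappa-K\bar\kappa)$. Equation (9) then gives $\ln\|\Phi\|^2\ge\frac34\|\kappa\|^2$. Finally, $\|\kappa\|\ge\frac45\|K\bar\phi\|\ge\frac45\mathcal P/\sqrt{\bar n}$, which proves the claim.

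The size of $\mathcal P$ follows from

$$
\tfrac12\sum_j|\alpha_j|^4\le\mathcal P\le\tfrac12M\epsilon^4.
$$

Furthermore, $\|K\|_{\rm HS}^2-\|\chi\|_{\rm HS}^2$ grows at the rate $4\,\mathrm{Tr}\,\chi^\dagger\Gamma\chi$. If $\Gamma\ge\tilde\Gamma_0$, this gives $\mathcal P\ge2\tilde\Gamma_0\int_0^t\sum_j|\alpha_j|^4\,ds$, which persists after the pulse.

## Appendix D: The pair source

Let $I_p(t)=\int_0^t\|u\|_p\,ds$. Then $\|\chi\|\le I_\infty$, $\|\chi\|_{\rm HS}\le I_2$, and $|(h\chi)_{jj}|\le\mu\|\chi e_j\|$. If the first two conditions in Eq. (11) hold with $\epsilon_0$, Eq. (7) gives

$$
\dot I_p\le2\mu\epsilon_0^2M^{1/p}+2\mu I_p\qquad(p=2,\infty).
$$

Hence $I_p(\tau)\le e^{2\mu\tau}\epsilon_0^2M^{1/p}$.

For a periodic array under uniform drive, $\alpha$ and $u$ are independent of the site. In momentum space, $i\dot\chi_{\mathbf q}=2h_{\mathbf q}\chi_{\mathbf q}+u$. Let $\|\cdot\|_{\rm av}$ denote the root mean square over $\mathbf q$, so that $\|h\|_{\rm av}=\mu$.

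The function $\chi'_{\mathbf q}=\chi_{\mathbf q}+\alpha^2$ has zero average and obeys

$$
i\dot\chi'_{\mathbf q}=2h_{\mathbf q}\chi'_{\mathbf q}-2h_{\mathbf q}\alpha^2+(u+2i\alpha\dot\alpha).
$$

The last bracket is independent of $\mathbf q$ and thus orthogonal to $\chi'$. Since $\mathrm{Im}\,h_{\mathbf q}\le0$, it follows that $\|\chi'\|_{\rm av}\le2\mu t\epsilon_0^2$. Equation (7) then gives $|u|\le4\mu(1+\mu t)\epsilon_0^2$, and so $\int_0^\tau|u|\,dt\le2(1+\mu\tau)^2\epsilon_0^2$.

## Appendix E: The square lattice

Constants in this appendix may depend on the fixed parameters of Sec. IV.

**The coupling matrix.** Use a smooth partition of unity to split the off-diagonal kernel of Eq. (1) into pieces supported at $r\approx R=2^la$. Each piece is $e^{ikr}$ times an amplitude whose $m$-th derivatives are $O(R^{-1-m})$.

For $|\mathbf p|\ge k/2$, the Fourier transform of a piece is $O(R^{1/2})$, by the Bessel bound $|J_0(x)|\le x^{-1/2}$. At any fixed distance from the circle $|\mathbf p|=k$, integration by parts shows that it decays faster than every power of $R(1+|\mathbf p|)$, as do its derivatives.

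Poisson summation has two consequences. First, each piece has operator norm $O(R^{1/2})$ on the lattice, so an array of diameter $L$ has $\|h\|=O(L^{1/2})$. Second, the infinite-lattice dispersion $h_{\mathbf q}$ is smooth near $\mathbf q=\mathbf 0$ when $a<\lambda$.

**Geometry (i).** The drive is

$$
\Omega_j(t)=\sqrt{\bar n}\,w\,g(t)\int d^2q\,f(\mathbf q)\,e^{-w^2q^2/4}e^{i\mathbf q\cdot\mathbf r_j}.
$$

Here $g$ is the pulse shape. The smooth function $f$, with $f(\mathbf 0)\ne0$, contains the polarization factor and a fixed aperture within which $h_{\mathbf q}$ is smooth.

On the infinite lattice, the amplitude $\alpha^\infty$ follows by replacing $g(t)$ with $-i\int_0^tds\,g(s)e^{-ih_{\mathbf q}(t-s)}$ under the integral. After rescaling $\mathbf q$ by $w$, the integrand is a Schwartz function, uniformly in $w$. Thus, for every $m$,

$$
|\alpha_j^\infty|+|\dot\alpha^\infty_j|\le C_m\frac{\sqrt{\bar n}}{w}\Big(1+\frac{r_j}{w}\Big)^{-m}.
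$$

In addition, $w\alpha_j^\infty/\sqrt{\bar n}$ converges uniformly to $e^{-r_j^2/w^2}$ times the zero-momentum response.

On the finite array, $\alpha-\alpha^\infty$ is driven only by the field from the missing sites, which lie beyond $w^{1+c}$. This field is smaller than $\sqrt{\bar n}$ times any inverse power of $w$. Since $U$ is a contraction and $\|h\|$ grows only polynomially, the same holds for the difference and its time derivative.

We can therefore take $\epsilon_0=O(\sqrt{\bar n/M})$. Whenever the zero-momentum response is nonzero, $\sum_j|\alpha_j|^{2m}$ is of order $M(\bar n/M)^m$. Since $\mu=O(\sqrt{\ln M})$, we have $e^{\mu\tau}=M^{o(1)}$. Finally, $\|h\|=O(M^{1/3})$, so $\epsilon^2\|h\|\to0$ for $\bar n\le M^{2/3-\eta}$. Equation (12) now gives Eq. (13).

**Geometry (ii).** For a periodic box of side $L$, the eigenvalues are $h_{\mathbf q}=\Sigma(\mathbf q)-\Delta$, where $\Sigma$ is the self-energy of Ref. [4]. The only singular terms in its sum over reciprocal lattice vectors $\mathbf G$ are proportional to $|k^2-|\mathbf q+\mathbf G|^2|^{-1/2}$.

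The absence of a grazing resonance means that $y=(L/\lambda)^2$ stays a fixed distance from the integers. Let $r_2(m)=m^{o(1)}$ count the representations of $m$ as a sum of two squares. Then

$$
\mu^2=O\Big(1+\sum_{0\le m\le4y}\frac{r_2(m)}{|m-y|}\Big)=N^{o(1)}.
$$

Also $|h_{\mathbf 0}|=O(1)$ and $\epsilon_0=O(\sqrt{\bar n/N})$. With Appendix D, this proves Eq. (13) for every $\tau=N^{o(1)}$.

For $a>\lambda/\sqrt2$, the whole Brillouin zone lies inside the light cone. The zeroth diffraction order alone gives the decay rate

$$
\tilde\Gamma_0\,\frac{1-q^2/2k^2}{\sqrt{1-q^2/k^2}}\ge\tilde\Gamma_0.
$$

At a time $t$ after the pulse ends, the mean number of excitations is therefore at most $Ne^{-2\tilde\Gamma_0t}$. Extending $\tau$ by a multiple of $\ln N/\tilde\Gamma_0$ makes this smaller than any prescribed inverse power of $N$, while Eq. (13) remains valid.
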